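\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\mx}{m_{\rm max}}
\newcommand{\Da}{\Delta m^2_{\rm atm}}
\newcommand{\Ds}{\Delta m^2_{\rm sol}}

\begin{document}

\title{Exact Bounds on Bulk Induced Mixing of Light Majorana Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact bounds on models in which flavor diagonal Majorana
neutrinos on a brane mix only through the bulk. The Dienes-Sarcevic model
and the flavor blind version of Lam's model, previously excluded by a
numerical scan with cosmological input, are shown to conflict with the
observed three-neutrino oscillation pattern alone. The proof covers all
real mass parameters and every lepton number conserving bulk. For an
arbitrary bulk and complex masses, flavor blind couplings force the sum of
the light masses above 0.08 eV, beyond the $\Lambda$CDM limit. If the bulk
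conserves lepton number, even flavor dependent couplings to three brane
neutrinos require a sum above 0.22 eV, provided the total sterile admixture
is at most 0.1. We also construct a flavor blind model which reproduces all
oscillation parameters with a sum of 0.13 eV, so that a limit on the mass
scale is indispensable for a general bulk.
\end{abstract}

\maketitle

\noindent Can the large mixing angles of neutrinos be produced by a bulk
which knows nothing about flavor? If they cannot, does the fault lie with a
particular compactification or with the idea itself? A singlet fermion
propagating in extra dimensions appears on our brane as a Kaluza-Klein (KK)
tower of sterile neutrinos \cite{ddg,addm}. Active neutrinos coupled to a
common tower mix with one another, even if they have no direct mixing. The
tower depends on the number, size and curvature of the extra dimensions and
on the mass terms in the bulk, so the failure of one model says little
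about the next. In this note we obtain inequalities among masses and mixing
elements from which the tower has been eliminated.

Most comparisons of bulk neutrinos with data, from the analysis of Dirac
neutrinos in Ref.~\cite{dlp} to recent studies with bulk Dirac or Majorana
masses \cite{recent}, take the flavor structure as an input. Dienes and
Sarcevic (D-S) \cite{ds} tried to generate it. They coupled three flavor
diagonal brane Majorana neutrinos with equal strength to one massless
fermion in a flat fifth dimension. Lam and Ng \cite{lamng} allowed unequal
couplings and solved the strong coupling limit. Lam \cite{lam} added a
sterile neutrino on the brane, and Charuchittipan and Lam \cite{cl}
extended the strong coupling solution to any real bulk spectrum. Hewett,
Roy and Roy \cite{hrr} then excluded the D-S model and the flavor blind
version of Lam's model. They scanned real parameters numerically, with a
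truncated flat tower, and combined oscillation data with the WMAP limit of
0.71 eV on the sum of masses. They concluded that brane-bulk couplings have
to depend on flavor. We know of no later strengthening of that exclusion.
There is related work in four dimensions on mixing induced by a heavier
sterile state \cite{induced} and on $3\times3$ mass matrices with equal
elements \cite{textures}. It applies here only when the whole tower
decouples.

We shall establish three statements, with hypotheses made precise below.
Let $\Sigma$ be the sum of the three light masses. (A) Flavor blind
couplings imply $\Sigma>0.08$ eV, whatever the bulk and the CP phases.
(B) A lepton number conserving bulk, with any couplings, requires the light
neutrinos to become degenerate as their sterile admixture decreases.
(C) Real flavor blind models with such a bulk, including both models of
Ref.~\cite{hrr}, fail at every mass scale. Two explicit models will then
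show that neither reality nor lepton number conservation can be discarded
without weakening these conclusions.

The most general mass matrix with flavor diagonal active neutrinos is
\begin{equation}
{\cal M}=\begin{pmatrix}D&Y\\ Y^T&S\end{pmatrix},\qquad
D={\rm diag}(a_e,a_\mu,a_\tau).
\label{general}
\end{equation}
The brane masses $a_\alpha$ are complex. The block $S$ is an arbitrary
complex symmetric matrix containing all sterile fields, in the bulk or on
the brane \cite{cutoff}. The couplings are {\it flavor blind} if the three
rows of $Y$ are equal. There is a unitary $U$ with
$U^T{\cal M}U={\rm diag}(m_k)$ and $m_k\geq0$. Its columns obey
\begin{equation}
{\cal M}u_k=m_ku_k^*.
\label{takagi}
\end{equation}

We say that the bulk {\it conserves lepton number} if its fields split into
two sets $\xi$ and $\chi$, joined only by Dirac masses, with the brane
coupled to $\chi$ alone. In the basis (brane, $\xi$, $\chi$) one then has
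\begin{equation}
{\cal M}=\begin{pmatrix}\hat D&0&\hat Y\\ 0&0&K\\
\hat Y^T&K^T&0\end{pmatrix}.
\label{conserving}
\end{equation}
The diagonal matrix $\hat D$ holds the $a_\alpha$ and the Majorana masses
of $n\geq0$ sterile brane neutrinos. Since $K$ is any rectangular matrix,
this form allows for any number of dimensions and bulk fermions, for
warping and for bulk Dirac masses. In the D-S model the KK states have
masses $j/R$, $j\in\mathbb Z$, and a common coupling $g$. Taking sums and
differences of the states $\pm j$ gives (\ref{conserving}) with $n=0$ and
all rows of $\hat Y$ equal to $(g,\sqrt2g,\sqrt2g,\ldots)$. The flavor
blind model of Lam is the same with $n=1$.

We turn to the experimental input. The observed oscillations are attributed
to three nondegenerate eigenstates: the solar pair with $m_1<m_2$, and a
third state lying above it (normal ordering) or below it (inverted
ordering). Write $\mx$ for the largest of the three masses and define
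\begin{gather}
\Ds=m_2^2-m_1^2,\qquad \Da=\min_{i=1,2}|m_3^2-m_i^2|,\nonumber\\
p_\alpha=|U_{\alpha3}|^2,\qquad
q_\alpha=|U_{\alpha1}|^2+|U_{\alpha2}|^2,\nonumber\\
\eps_\alpha=1-p_\alpha-q_\alpha,\qquad \eps=\eps_e+\eps_\mu+\eps_\tau .
\end{gather}
Thus $\eps$ is also the sum of the sterile fractions of the three states.
We require
\begin{equation}
\Ds\leq8\times10^{-5}\,{\rm eV}^2,\quad
\Da\geq2.3\times10^{-3}\,{\rm eV}^2,
\label{splittings}
\end{equation}
\begin{equation}
\begin{gathered}
p_e\leq0.025,\qquad 0.38\leq p_\mu\leq0.60,\\
|U_{e1}|^2\geq0.59,\qquad |U_{e2}|^2\geq0.25,
\end{gathered}
\label{mixing}
\end{equation}
\begin{equation}
\eps_e+\eps_\mu\leq0.1,\qquad \eps\leq0.3 .
\label{leak}
\end{equation}
The windows (\ref{splittings}) and (\ref{mixing}) contain the $3\sigma$
ranges of the global fit \cite{fit} for both orderings, even after the
lower ends for the mixing elements are reduced by 10\% to allow for sterile
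admixture. The bounds (\ref{leak}) are rounded up from the weakest 95\%
C.L. limits in Table I of Ref.~\cite{nu17}. Later data bring $\eps$ down to
about 0.1 for sterile states above 10 eV \cite{nu25}, and $\eps<0.01$ if
they all lie above the electroweak scale \cite{nu17}.

Those limits were derived for sterile splittings above about
$0.1\,{\rm eV}^2$. We impose (\ref{leak}) on lighter towers too, as part of
what is meant by reproducing the three-neutrino pattern, and we do not
refit the experiments. A strongly mixed sterile state almost degenerate
with an active one can escape detection \cite{degenerate}. Statement (A)
extends to that case, whereas (B) and (C) do not cover it.

Cosmology will enter none of the derivations. For comparison with
$\Sigma=m_1+m_2+m_3$ we quote the 95\% C.L. limits from DESI and the
microwave background \cite{desi}, which assume the standard thermal history
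of neutrinos:
\begin{equation}
\Sigma<\begin{cases}0.064\ {\rm eV}&(\Lambda{\rm CDM}),\\
0.17\ {\rm eV}&(w_0w_a{\rm CDM}).\end{cases}
\label{cosmo}
\end{equation}

We begin with the arbitrary bulk. {\it (A) Every flavor blind matrix
(\ref{general}) which satisfies (\ref{mixing}) and
$\eps_e+\eps_\mu\leq0.1$ has}
\begin{equation}
\max(m_1,m_2)\geq0.32\,m_3 .
\label{A}
\end{equation}
{\it If it also satisfies (\ref{splittings}), then $\Sigma>0.080$ eV.}

The sterile components of $u_k$ enter the three active rows of
(\ref{takagi}) through one and the same term. Subtracting two rows removes
it:
\begin{equation}
a_\alpha U_{\alpha k}-a_\beta U_{\beta k}
=m_k\,(U_{\alpha k}-U_{\beta k})^* .
\label{rule}
\end{equation}
This holds for every eigenstate, light or heavy. For real parameters it is
implicit in the eigenvectors of Refs.~\cite{ds,cl}. Put
$x_k=U_{ek}-U_{\mu k}$ and $y_k=a_eU_{ek}-a_\mu U_{\mu k}$, so that
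$|y_k|=m_k|x_k|$. The orthonormality of the rows of $U$ and the Schwarz
inequality give
\begin{gather}
\sum_k|x_k|^2=2,\qquad
\sum_k|y_k|^2=A^2\equiv|a_e|^2+|a_\mu|^2,\nonumber\\
|y_k|^2\leq A^2\left(|U_{ek}|^2+|U_{\mu k}|^2\right).
\label{norms}
\end{gather}
Moreover $|x_3|^2\geq d\equiv(\sqrt{p_\mu}-\sqrt{p_e})^2$. The third state
therefore obeys
\begin{equation}
m_3^2\,d\leq|y_3|^2\leq A^2(p_e+p_\mu).
\label{upper}
\end{equation}
By (\ref{norms}), the states with $k\geq3$ contribute at most
$A^2(2-q_e-q_\mu)$ to $\sum_k|y_k|^2$. With $\bar m=\max(m_1,m_2)$ it
follows that
\begin{equation}
A^2(q_e+q_\mu-1)\leq|y_1|^2+|y_2|^2\leq\bar m^2(2-d).
\label{lower}
\end{equation}
Eliminating $A$, we arrive at
\begin{equation}
\bar m^2\;\geq\;\frac{q_e+q_\mu-1}{p_e+p_\mu}\;\frac{d}{2-d}\;m_3^2 .
\label{master}
\end{equation}
Neither the bulk nor the $\tau$ row of $U$ appears in this inequality
\cite{clusters}.

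Now insert $q_e+q_\mu-1\geq0.9-p_e-p_\mu$. The resulting coefficient of
$m_3^2$ decreases with $p_e$, so we may set $p_e=0.025$. Its logarithmic
derivative with respect to $p_\mu$ is then
\[
-\frac{0.9}{(0.875-p_\mu)(p_\mu+0.025)}
+\frac{2}{(2-d)(p_\mu-\sqrt{p_\mu p_e})}.
\]
In the range (\ref{mixing}) the first term is below $-4.44$ and the second
is below 4.38. The minimum is thus at $p_\mu=0.60$, where the coefficient
equals $0.103>0.32^2$. This proves (\ref{A}). For normal ordering,
(\ref{splittings}) now gives $m_1\geq13.5$ meV, $m_2\geq16.1$ meV and
$m_3\geq50.6$ meV. For inverted ordering one has
$\Sigma\geq2(\Da)^{1/2}>0.095$ eV in any case. Statement (A) follows, and
the whole flavor blind class conflicts with the first limit in
(\ref{cosmo}).

The bound becomes stronger when the tower decouples. {\it In the limit
$\eps\to0$, normal ordering requires $m_3^2\leq3.73\,m_2^2$ and
$\Sigma>0.11$ eV.} In this limit the light $3\times3$ block $N$ of $U$ is
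unitary. The $a_\alpha$ stay bounded, because (\ref{rule}) implies
$(1-\eps)(|a_\alpha|^2+|a_\beta|^2)\leq2\mx^2$. Multiply (\ref{rule}) by
$U^*_{\gamma k}$, where $\gamma$ is the third flavor, and sum over
$k\leq3$. The left side vanishes. Adding the cases
$(\alpha,\beta)=(\mu,e)$ and $(\tau,e)$ yields $\sum_im_iC_{ii}=0$, where
\begin{equation}
C=N^TQN,\qquad
Q=\frac12\begin{pmatrix}0&-1&-1\\-1&0&2\\-1&2&0\end{pmatrix}.
\end{equation}
Hence $m_3|C_{33}|\leq m_2T$ with $T=|C_{11}|+|C_{22}|$. Let $u=(x,y,z)^T$
be the third column of $N$. Since ${\rm Tr}\,Q^2=3$ and $N$ is unitary,
\begin{align}
T^2&\leq\sum_{i,j\leq2}|C_{ij}|^2+2|C_{11}C_{22}-C_{12}^2|\nonumber\\
&=3-2|Qu|^2+|C_{33}|^2+2|u^T({\rm adj}\,Q)u|,
\label{T}
\end{align}
${\rm adj}\,Q$ being the matrix of cofactors. With $v=(y+z)/2$, $h=2yz$ and
$t=2vx$, one finds $C_{33}=h-t$ and
\begin{align}
3-2|Qu|^2&=1+3p_e-2|v-x|^2,\nonumber\\
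2u^T({\rm adj}\,Q)u&=h-4t-2(v-x)^2 .
\end{align}
Therefore $T^2\leq|C_{33}|^2+1.075+G$, where $G=|h-4t|$. On the other hand,
\begin{equation}
4|C_{33}|^2=G^2+3|h|^2-12|t|^2\geq G^2+2.115,
\end{equation}
because $|h|^2=4p_\mu p_\tau\geq0.9$ and
$|t|^2\leq2p_e(1-p_e)\leq0.04875$. For every real $G$ one has
$4(1.075+G)\leq2.73\,(G^2+2.115)$. So $T^2\leq3.73\,|C_{33}|^2$ with
$C_{33}\neq0$, which is the asserted ratio. By (\ref{splittings}), the
three masses are at least 27.6, 29.0 and 56.0 meV.

Next we let the couplings depend on flavor, which is the remedy proposed in
Ref.~\cite{hrr}. Let $\delta m=\min_{i=1,2}|m_3-m_i|$. {\it (B) Every
matrix (\ref{conserving}) with $n=0$ and $\eps<1$, with arbitrary complex
$a_\alpha$, $\hat Y$ and $K$, obeys}
\begin{equation}
(\delta m)^2\sum_\alpha\frac{p_\alpha q_\alpha}{p_\alpha+q_\alpha}
\;\leq\;\frac{\eps^2}{1-\eps}\;\mx^2 .
\label{B}
\end{equation}
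{\it Given (\ref{splittings}) and (\ref{mixing}), this implies
$\Sigma>0.22$ eV for $\eps\leq0.1$ and $\Sigma>0.79$ eV for
$\eps\leq0.01$.}

We keep $n$ general at first, for later use. Split $u_i=(v_i,l_i,r_i)$,
$i=1,2,3$, according to the blocks of (\ref{conserving}). Then
(\ref{takagi}) reads
\begin{align}
\hat Dv_i+\hat Yr_i&=m_iv_i^*,\label{r1}\\
Kr_i&=m_il_i^*,\label{r2}\\
\hat Y^Tv_i+K^Tl_i&=m_ir_i^*.\label{r3}
\end{align}
Multiplying (\ref{r3}) by $r_j^T$ and using (\ref{r2}) eliminates the KK
masses:
\begin{equation}
v_i^T\hat Yr_j=m_i\,r_i^\dagger r_j-m_j\,l_j^\dagger l_i .
\label{identity}
\end{equation}
The modulus of the right side is at most $\mx\sqrt{s_is_j}$, where
$s_i=|l_i|^2+|r_i|^2$ is the bulk fraction of state $i$. We have
$\sum_is_i=\eps-\eps_b$, with $\eps_b$ the total weight of the three states
on the sterile brane neutrinos. Let $V$ and $B$ be the matrices with
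columns $v_i$ and $\hat Yr_i$, and let $\|\cdot\|$ be the Frobenius norm.
Then
\begin{equation}
\|V^TB\|\leq\mx\,(\eps-\eps_b).
\label{Bupper}
\end{equation}
However heavy or strongly coupled the tower may be, the term $B$ which it
induces in (\ref{r1}) is limited by the sterile admixture.

Large mixing, in contrast, requires $B$ to be large. For weights
$w_i\geq0$ and real $z_i$ and $c$,
\begin{equation}
\Big(\sum_iw_i\Big)\sum_iw_i(z_i-c)^2\geq\sum_{i<j}w_iw_j(z_i-z_j)^2 ,
\label{variance}
\end{equation}
with equality when $c$ is the weighted mean. Equation (\ref{r1}) gives
$|B_{\alpha i}|\geq\big|m_i-|a_\alpha|\big|\,|U_{\alpha i}|$. Applying
(\ref{variance}) with $w_i=|U_{\alpha i}|^2$, we get
\begin{equation}
\sum_i|B_{\alpha i}|^2\geq(\delta m)^2\,W_\alpha,\qquad
W_\alpha=\frac{p_\alpha q_\alpha}{p_\alpha+q_\alpha}.
\label{Blower}
\end{equation}
For $n=0$, $V$ is the active block $N$. The matrix $1-NN^\dagger$ is
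positive semidefinite with trace $\eps$, so every singular value of $N$ is
at least $\sqrt{1-\eps}$. Thus $\|N^TB\|^2\geq(1-\eps)\|B\|^2$, and
(\ref{Bupper}) and (\ref{Blower}) give (\ref{B}).

To evaluate it, note that $W_\alpha\geq p_\alpha(1-p_\alpha/0.9)$ whenever
$\eps_\alpha\leq0.1$. With (\ref{mixing}) this gives
\begin{equation}
W_\mu\geq0.2 .
\label{Wmu}
\end{equation}
For $\eps\leq0.1$ we also have $0.275\leq p_\tau\leq0.62$, and so
$W_\tau\geq0.19$. Hence $\delta m\leq0.17\,\mx$. Since
$\Da\leq\delta m\,(2\mx-\delta m)$, we obtain $\mx>0.085$ eV and
$\Ds<0.011\,\mx^2$. In either ordering the two other masses then exceed
$0.82\,\mx$, so that $\Sigma>0.22$ eV. For $\eps\leq0.01$ the same steps
give $\delta m\leq0.0161\,\mx$ and $\mx>0.267$ eV, with the other masses
above $0.98\,\mx$. This completes the proof of (B). Already at
$\eps\leq0.1$, both limits in (\ref{cosmo}) are violated. The conclusion
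applies in particular to the model of Lam and Ng at every coupling
strength \cite{dirac}.

We can now return to the models of Ref.~\cite{hrr}. {\it (C) No real matrix
(\ref{conserving}), with all rows of $\hat Y$ equal and $n\leq5$, satisfies
(\ref{splittings}), (\ref{mixing}) and (\ref{leak}).} The reason is that
flavor blindness gives the two solar states opposite CP parities, and a
lepton number conserving bulk cannot mix such states strongly enough.

Suppose that such a matrix exists. Each of the three nondegenerate states
is, up to a phase, a real eigenvector with eigenvalue $\lambda_i=\pm m_i$.
For real $\lambda_0$, the matrix ${\cal M}-\lambda_0$ is again flavor blind
and of the form (\ref{general}). It has the same $|U_{\alpha i}|$, and its
masses are $|\lambda_i-\lambda_0|$. Because (\ref{A}) holds for any $S$, we
may apply it to this shifted matrix. The choice
$\lambda_0=(\lambda_1+\lambda_2)/2$ gives
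\begin{equation}
|\lambda_1-\lambda_2|\geq0.64\,|\lambda_3-\lambda_0| .
\label{shift}
\end{equation}
If $\lambda_1\lambda_2\geq0$, the left side is $m_2-m_1$, while
$|\lambda_3-\lambda_0|\geq\delta m$. Then $\delta m\leq1.57\,(m_2-m_1)$ and
\[
\Da\leq\delta m\,(2m_2+\delta m)<6\,\Ds ,
\]
contrary to (\ref{splittings}). So $\lambda_1\lambda_2<0$. Furthermore,
(\ref{A}) and (\ref{splittings}) give $m_2^2>2.6\times10^{-4}\,{\rm eV}^2$
in either ordering, whence $m_1>0.83\,m_2$ and
\begin{equation}
|\lambda_1-\lambda_2|=m_1+m_2>1.83\,m_2 .
\label{opposite}
\end{equation}

All rows of $B$ are now equal to one vector $b=(b_1,b_2,b_3)$. By
(\ref{r1}), $|b_i|=|\lambda_i-a_e|\,|U_{ei}|$. We apply (\ref{variance})
to $i=1,2$, with the weights bounded by (\ref{mixing}):
\begin{equation}
|b|^2\geq\frac{0.59\times0.25}{0.59+0.25}\,(\lambda_1-\lambda_2)^2 .
\end{equation}
Together with (\ref{opposite}), this gives $m_2\leq1.31\,|b|$. The muon
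row, through (\ref{Blower}) and (\ref{Wmu}), gives
$\delta m\leq2.24\,|b|$. Since $\mx\leq m_2+\delta m$, we find
\begin{equation}
|b|\geq0.28\,\mx .
\label{bbig}
\end{equation}
On the other hand $(V^TB)_{ij}=\sigma_ib_j$, where $\sigma_i$ is the sum of
the $3+n$ components of $v_i$. The active components contribute
$N^T(1,1,1)^T$ to the vector $\sigma$, and the sterile ones contribute a
vector of length at most $\sqrt{n\eps_b}$. Therefore
$|\sigma|\geq\sqrt{3(1-\eps)}-\sqrt{n\eps_b}$. On inserting this and
(\ref{bbig}) in (\ref{Bupper}), the mass scale cancels:
\begin{align}
\eps&\geq0.28\sqrt{3(1-\eps)}+\eps_b-0.28\sqrt{n\eps_b}\nonumber\\
&\geq0.28\sqrt{3(1-\eps)}-0.0196\,n .
\label{C}
\end{align}
For $\eps\leq0.3$ and $n\leq5$ the right side exceeds 0.307. This
contradiction proves (C). The D-S model would need $\eps>0.38$, and Lam's
model $\eps>0.36$. No restriction has been placed on the radius, the
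coupling, or the signs, sizes and order of the brane masses.

It remains to ask how far these exclusions can be pushed. Our first example
shows that {\it a flavor blind model with a lepton number violating bulk
reproduces all oscillation parameters with $\Sigma\simeq0.13$ eV.} Add to
the D-S model a bulk Majorana mass, of the kind considered in
Refs.~\cite{ddg,lrrr}, which shifts the KK masses to $M_j=(j-1/4)/R$. Let
$R\to0$ with $\kappa=\pi g^2R$ fixed. The $j$th component of a light state
is then $-(g/M_j)\sum_\alpha U_{\alpha i}$ to leading order. The symmetric
sum $\sum_jM_j^{-1}$ equals $-\pi R$, and $\sum_jM_j^{-2}=2\pi^2R^2$. Hence
$\eps\simeq6\pi\kappa R\to0$, and the light mass matrix tends to
$a_\alpha\delta_{\alpha\beta}+\kappa$.

Take $a_e$ real and $a_\tau=a_\mu^*$. This is the $\mu$-$\tau$ reflection
symmetry of Ref.~\cite{mutau}, which fixes $\theta_{23}=\pi/4$ and
$\delta_{CP}=\pm\pi/2$. Complex conjugation reverses the sign of
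$\delta_{CP}$. In the basis $\nu_e$, $(\nu_\mu+\nu_\tau)/\sqrt2$,
$i(\nu_\mu-\nu_\tau)/\sqrt2$ the mass matrix is
\begin{equation}
J=\begin{pmatrix}a_e+\kappa&\sqrt2\kappa&0\\
\sqrt2\kappa&2\kappa+{\rm Re}\,a_\mu&-{\rm Im}\,a_\mu\\
0&-{\rm Im}\,a_\mu&-{\rm Re}\,a_\mu\end{pmatrix}.
\end{equation}
This is the general real symmetric tridiagonal matrix with
$J_{22}+J_{33}=\sqrt2J_{12}>0$. Now prescribe distinct eigenvalues
$\lambda_i$ and positive weights $w_i=|U_{ei}|^2$ of unit sum.
Orthonormalizing the vectors $\sqrt{w_i}$, $\lambda_i\sqrt{w_i}$ and
$\lambda_i^2\sqrt{w_i}$ turns ${\rm diag}(\lambda_i)$ into a tridiagonal
matrix with these data. It has $J_{11}=\langle\lambda\rangle$ and
$J_{12}=(\langle\lambda^2\rangle-\langle\lambda\rangle^2)^{1/2}$, where
averages are taken with the $w_i$. The only condition to be met is thus
\begin{equation}
\lambda_1+\lambda_2+\lambda_3-\langle\lambda\rangle
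=\sqrt{2\langle\lambda^2\rangle-2\langle\lambda\rangle^2}.
\label{example}
\end{equation}
Choose $\lambda=(m_1,-m_2,m_3)$ and $w=(0.677,0.301,0.022)$, with
$m_2^2-m_1^2=7.5\times10^{-5}\,{\rm eV}^2$ and
$m_3^2-m_1^2=2.51\times10^{-3}\,{\rm eV}^2$. At $m_1=33$ meV the left and
right sides of (\ref{example}) are 45.5 and 44.4 meV. At $m_1=35$ meV they
are 45.9 and 46.9 meV. A solution lies in between, with
\begin{equation}
0.127\ {\rm eV}<\Sigma<0.133\ {\rm eV}.
\end{equation}
With $\delta_{CP}=-\pi/2$, each of the six oscillation parameters is inside
its $2\sigma$ range \cite{fit}, and it remains so for small nonzero $R$.
The least $\Sigma$ allowed by flavor blindness, for normal ordering and a
decoupled tower, therefore lies between 0.11 and 0.133 eV. The example also
obeys the WMAP limit. Hence the need for flavor dependent couplings in
general, inferred in Ref.~\cite{hrr}, does not follow from the data used
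there.

Our second example shows that {\it the D-S model itself reproduces the
oscillation parameters if its brane masses are complex and sufficiently
large.} Let $R\to0$ at fixed $g$, so that only the zero mode survives, and
put $a_\alpha=(M^2+h_\alpha)^{1/2}e^{-2i\varphi_\alpha}$. Eliminate the
zero mode from the eigenvalue equation of ${\cal M}^\dagger{\cal M}$. As
$M\to\infty$, the three quantities $m_i^2-M^2$ and their mixing are
governed by
\begin{equation}
H_{\alpha\beta}=h_\alpha\delta_{\alpha\beta}
+2g^2\cos(\varphi_\alpha-\varphi_\beta)\,
e^{i(\varphi_\alpha-\varphi_\beta)},
\end{equation}
while $\eps\simeq3g^2/M^2\to0$. The last phase factor is removed by
rephasing the flavors. What is left can be made equal to any nondiagonal
real symmetric matrix. Indeed, let $Z$ be the off-diagonal part of that
matrix and choose $-2g^2$ to be the lowest eigenvalue of $Z$. Then $Z+2g^2$
is positive semidefinite, of rank at most two, with constant diagonal. It
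is thus the Gram matrix of three plane vectors of equal length, whose polar
angles we take as the $\varphi_\alpha$. The $h_\alpha$ supply the diagonal.
All measured angles and splittings can be matched in this way with
$\delta_{CP}=\pi$, which is allowed for normal ordering \cite{fit}. So
reality is essential in (C). The scaling $\mx^2\sim\Da/\eps$ demanded by
(\ref{B}) is also attained.

To summarize, the D-S model and the flavor blind model of Lam, with real
parameters, are excluded by the three-neutrino pattern
(\ref{splittings})--(\ref{leak}) without any limit on the mass scale. No
lepton number conserving change of the bulk can save them. With three brane
neutrinos and such a bulk, phases and flavor dependent couplings still
leave $\Sigma>0.22$ eV when $\eps\leq0.1$. With an arbitrary bulk, flavor
blindness requires $\Sigma>0.08$ eV and can be realized at 0.13 eV. A bulk
blind to flavor is therefore ruled out as the sole source of neutrino
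mixing if the $\Lambda$CDM limit stands, and remains possible if only the
limit with evolving dark energy applies.

\begin{thebibliography}{99}
\bibitem{cutoff} We work with the tree level mass matrix and cut the tower
off at an arbitrary finite level. None of our bounds depends on that level.
\bibitem{clusters} The proof of (\ref{master}) is unchanged if $\{1,2\}$
and $\{3\}$ are replaced by any two disjoint sets of eigenstates, with
masses at most $\bar m$ and at least $m_3$ respectively. One takes
$q_\alpha$ and $p_\alpha$ to be the total weights in these sets. The bound
$\sum|x_k|^2\geq d$ on the second set is the triangle inequality. Dirac and
pseudo-Dirac spectra are thereby included.
\bibitem{dirac} Models of Dirac neutrinos \cite{dlp} are not affected by
(B). There each oscillating state is a pair of Majorana eigenstates, each
about half sterile, so that $\eps$ is not small.
\end{thebibliography}

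\end{document}
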